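# The sharp mass–radius–charge limit for geometrically deformed charged stars in $f(Q,T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two charged anisotropic stellar models were recently obtained in $f(Q,T)=mQ+nT$ gravity by minimal geometric deformation (MGD) of one Class I seed, and their masses were compared with the Buchdahl–Andréasson limit. Here we treat all minimal deformations of all charged isotropic seeds with non-increasing effective density, non-negative surface pressure and charge of one sign. We determine the exact supremum of $M/R$ at given charge-to-radius ratio $\mathbb Q/R$, with no condition on the decoupling source or its coupling constant. For neutral stars the limit is $(4+3n)/(9+6n)$. For charged stars it is set by a seed of uniform effective density whose charge sits on a single sphere. At $n=0$ this solves Buchdahl's problem for charged perfect fluids in general relativity. Such fluids obey Andréasson's inequality without his pressure condition, but cannot approach equality at any fixed $0<|\mathbb Q|/R<1$. Their sharp limit begins as $M/R=4/9+c\,\mathbb Q^2/R^2$ with $c\simeq0.643$, against $2/3$ in Andréasson's bound.

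## I. Introduction

How much mass a static star can hold within a given radius is a basic question in any theory of gravity. In general relativity (GR), Buchdahl [1] proved that $M/R<4/9$ for a neutral perfect fluid whose density does not increase outwards. The constant is approached by uniform stars with diverging central pressure.

Electric charge makes the problem harder, because its distribution is a second free function. Write $Z=\mathbb Q^2/R^2$. Giuliani and Rothman [2] found the sharp limit when $m_g/r^3$ decreases and $q/r^3$ increases, where $m_g(r)$ and $q(r)$ are the enclosed gravitational mass and charge. For other distributions they gave a much weaker estimate. Andréasson [3], using the method of Bondi [4] and of Karageorgis and Stalker [5], replaced Buchdahl's hypotheses by $p_r\ge0$ and $p_r+2p_t\le\rho$. He proved

$$\frac MR\le\frac19\Big(1+\sqrt{1+3Z}\Big)^2,\tag{1}$$

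showed that thin shells saturate this bound, and asked for a charged counterpart of the uniform star. Lemos and Zanchin [6] observed that Guilfoyle's solutions saturate (1) at infinite central pressure, and left open a proof of (1) in Buchdahl's manner. Charged perfect fluids with increasing density can violate (1) [7].

The same question arises for anisotropic stars generated by Ovalle's MGD method [8,9], and in theories with matter–geometry coupling such as $f(Q,T)$ gravity [10]. The possibility of packing extra mass by MGD was examined in [11]. Compactness limits have been derived for particular models in linear $f(R,T)$ gravity [12] and for a decoupled Class I model in linear $f(Q)$ gravity [13].

Our starting point is the work of Pradhan, Maurya, Sahoo and Mustafa [14]. They applied two mimic constraints to a charged Adler–Finch–Skea seed in linear $f(Q,T)$ gravity, obtained masses in the lower mass gap, and used (1) as a test against collapse. The bound (1), however, was proved in a different theory and under different hypotheses. We derive the optimal limit for their construction, with an arbitrary admissible seed and an arbitrary deformation (Theorem 1). To our knowledge the result is new even for undeformed stars in GR (Theorem 2).

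Sections II and III contain the field equations and the matching conditions. In Sec. IV we construct the extremal solutions and state the theorems. Section V compares a general seed with these solutions, and Sec. VI completes the proofs. Physical consequences are discussed in Sec. VII and conclusions are drawn in Sec. VIII. Two calculations are placed in appendices.

## II. Decoupled field equations in linear $f(Q,T)$ gravity

We adopt the field equations of [14] for $f=mQ+nT$, with $m<0$ and $n\ge0$. The sources are a perfect fluid $(\rho,p)$, a radial electric field and an additional tensor $\alpha\Theta_{\mu\nu}$. Only the fluid enters the coupling $nT$, and factors of $8\pi$ are absorbed in the matter variables. Dividing $\rho$, $p$, $\Theta_{\mu\nu}$ and $q^2$ by $|m|$, we may set $m=-1$.

A minimally deformed interior has the metric

$$ds^2=-e^{\nu}dt^2+\frac{dr^2}{b+\alpha h}+r^2d\Omega^2 ,$$

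where $(\nu,b)$ is the seed and $h$ is the deformation. The effective density and pressure of the seed are

$$\varepsilon=\rho+\tfrac n2(3\rho-p),\qquad \Pi=p+\tfrac n2(3p-\rho).\tag{2}$$

With $\kappa=n/(2+3n)$, these relations invert to

$$(\varepsilon+\kappa\Pi,\ \Pi+\kappa\varepsilon)=\frac{2(1+n)(1+2n)}{2+3n}\,(\rho,\ p).\tag{3}$$

Let a dot denote $r\,d/dr$, and put $\gamma=\dot\nu/2$ and $z=q^2/r^2$. The seed equations are

$$r^2\varepsilon+z=1-b-\dot b,\tag{4}$$
$$r^2\Pi-z=b(1+2\gamma)-1,\tag{5}$$
$$r^2\Pi+z=b(\dot\gamma+\gamma^2)+\tfrac12\dot b\,(1+\gamma).\tag{6}$$

Given (4) and (5), Eq. (6) is equivalent to the equilibrium equation

$$\Pi'=-\tfrac12(\varepsilon+\Pi)\nu'+(q^2)'/r^4.\tag{7}$$

The remaining equations express $\Theta_{\mu\nu}$ through $h$. In particular $\Theta^0_0=-(rh)'/r^2$. We allow any regular $h$ with $b+\alpha h>0$, so no equation of state or energy condition is placed on $\Theta_{\mu\nu}$.

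A seed on $[0,R]$ is *regular* if $\nu\in C^2$, $b\in C^1$, $b>0$, $b(0)=1$, and $\varepsilon$, $\Pi$, $q^2/r^4$ are bounded. We call a regular seed *admissible* if

* **(H1)** $\varepsilon$ is non-negative and non-increasing;
* **(H2)** $|q(r)|\le|q(R)|$ for $r\le R$;
* **(H3)** $p(R)\ge0$.

At $n=0$, (H1) is Buchdahl's hypothesis. For any $n\ge0$ it holds if $0\le p\le\rho$, $\rho'\le0$ and $0\le dp/d\rho\le1$. Condition (H2) holds whenever the charge density has one sign.

## III. Matching conditions

The exterior is the Reissner–Nordström solution with mass $M$ and charge $\mathbb Q=q(R)$. We assume $Z<1$ and put $F=1-2M/R+Z$. Continuity of the two fundamental forms requires $e^{\nu}=b+\alpha h=F$ at $r=R$, together with continuity of $\nu'$. The last condition reads

$$F\,[1+2\gamma(R)]=1-Z.\tag{8}$$

Hence $1+2\gamma(R)>0$ and

$$\frac MR=\frac12\left[1+Z-\frac{1-Z}{1+2\gamma(R)}\right].\tag{9}$$

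MGD does not change $\nu$. The right side of (9) therefore involves the seed alone, and it increases with $\gamma(R)$. A bound on $\gamma(R)$ for admissible seeds thus limits the mass of all their deformations at once.

## IV. Extremal solutions and the compactness limit

### A. First-order form of the seed equations

Choose units with $R=1$ and define

$$s=\sqrt b,\qquad w=s(1+\gamma),\qquad K=w+4s,\qquad v=w-2s .$$

These are combinations of the kind used in [3–5]. Subtracting (5) from (6) gives

$$\dot w=\mathcal W(w,s,z):=4w-2s-\frac{w^2+1-2z}{s}.\tag{10}$$

By (4), $2s\dot s=1-s^2-r^2\varepsilon-z$. Adding multiples of $\dot s$ to (10) yields the two equivalent forms

$$\dot K=\mathcal K(K,s):=12K-36s-\frac{K^2-1+2r^2\varepsilon}{s},\tag{11}$$
$$s\dot v=1-v^2+r^2\varepsilon+3z-3(1-s^2).\tag{12}$$

The density does not appear explicitly in (10), and the charge does not appear explicitly in (11). This will allow us to rearrange each of them in turn.

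### B. Uniform seed with one charged sphere

For $k\ge0$ and $0<a\le1$, take $\varepsilon=3k$ and place the whole charge at $r=a$. Thus $z_*=0$ for $r<a$ and $z_*=Z/r^2$ for $r\ge a$. Equation (4) gives

$$s_*^2=1-kr^2-x,\qquad x=z_*(\xi-1),\qquad \xi=r/a.\tag{13}$$

We consider only pairs $(k,a)$ for which $s_*^2>0$ on $[0,1]$, and write

$$s_a=\sqrt{1-ka^2},\qquad s_1=\sqrt{1-k-Z(1/a-1)} .$$

In each of the two zones, (7) says that $(3k+\Pi)e^{\nu/2}$ is constant. The sum of (4) and (5) then integrates to

$$e^{\nu/2}\propto s_*J,\qquad 3k+\Pi=\frac{2}{s_*J},\qquad J'=\frac r{s_*^3}.\tag{14}$$

In the core, $J=J_0+r^2/[s_*(1+s_*)]$. The centre is regular for $J_0>0$, and $J_0=0$ is the limit of infinite central pressure. At $r=a$, continuity of $\gamma$ makes $\Pi$ jump by $Z/a^4$. For $J_0=0$ the surface value of $J$ is therefore

$$J_1(k,a)=\frac{2a^4}{s_a\,[2a^2(1+s_a)+Z]}+\int_a^1\frac{r\,dr}{\big(1-kr^2-\frac{Z}{ar}+\frac{Z}{r^2}\big)^{3/2}}.\tag{15}$$

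Let $v_*$ be the function $v$ of this limiting solution. It equals $1$ on $(0,a]$, and by (12) it satisfies

$$s_*\dot v_*=1-v_*^2+S,\qquad S=3z_*(2-\xi).\tag{16}$$

Put $V(k,a)=v_*(1)$. By (5) and (14), the surface value of $1+2\gamma$ is

$$N_*=3+\frac{2V}{s_1}=\frac1{s_1^2}\Big[1-Z-3k+\frac{2}{s_1J_1}\Big].\tag{17}$$

We record two properties. First, let $Z>0$. Then $S$ is positive and strictly decreasing for $a<r<2a$, and negative for $r>2a$. Hence $v_*>1$ for $a<r\le2a$, and beyond $2a$ it can cross the value $1$ only downwards. Second,

$$z_*\le(1+s_*)^2.\tag{18}$$

This is immediate unless $a\le r<\sqrt Z$. In that case $s_*^2(\sqrt Z)>0$ gives $kZ^{3/2}+Z/a<2\sqrt Z$, so that

$$s_*^2-(\sqrt{z_*}-1)^2=\frac{2\sqrt Z-Z/a-kr^3}{r}>0 .$$

### C. The limit

Let $Z_n=1-3\kappa=2/(2+3n)$ and $0\le Z<Z_n$. Define

$$\mathcal A=\Big\{(k,a):\ k\ge0,\ \ \tfrac12\le a\le1,\ \ s_1^2>0,\ \ 3(1+n)\,k\,s_1J_1<2+3n\Big\},$$

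$$\mathcal N=\sup_{\mathcal A}\frac{1-Z-3\kappa k}{s_1^2},\qquad \mathcal C_n(Z)=\frac12\Big[1+Z-\frac{1-Z}{\mathcal N}\Big].\tag{19}$$

For $W\ge1$, let $\varsigma(W)$ be the positive root of $(2+Z_n)\varsigma^2+2W\varsigma=Z_n-Z$, and set

$$\mathcal B_n(Z,W)=\frac12\Big[1+Z-\frac{1-Z}{3+2W/\varsigma(W)}\Big].\tag{20}$$

**Theorem 1.** *Let $n\ge0$ and $0\le Z<Z_n$.*

*(i) Every minimal deformation of an admissible seed, matched as in Sec. III, satisfies*
$$M/R<\mathcal C_n(Z).$$

*(ii) The bound is sharp. It is approached by smooth stars obeying the density mimic constraint $\Theta^0_0=\rho$.*

*(iii) For neutral stars, $\mathcal C_n(0)=(4+3n)/(9+6n)$. For $Z>0$,*
$$\mathcal B_n(Z,1)\le\mathcal C_n(Z)<\mathcal B_n\big(Z,\sqrt{1+3Z}\big).$$

For $n=0$ the theorem covers the whole range $|\mathbb Q|<R$, and $\mathcal B_0=\frac12(1+Z-\varsigma^2)$. At $W=\sqrt{1+3Z}$ we have $\varsigma=(2-W)/3$, and $\mathcal B_0$ is the right side of (1). At $W=1$, the number $u=\mathcal B_0$ solves $9u^2-4u-12uZ+4Z^2+3Z=0$, which is the Giuliani–Rothman limit, Eq. (4.12) of [2].

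**Theorem 2.** *In GR, consider regular charged perfect fluid spheres with non-negative, non-increasing density, $|q(r)|\le|\mathbb Q|$ and given $Z\in(0,1)$. The supremum of $M/R$ is*
$$\mathcal C_0(Z)=\tfrac12\sup_{\mathcal A}\,(k+Z/a).$$
*It is not attained, and it lies strictly between the Giuliani–Rothman limit and the bound (1). It is approached by smooth stars with constant density, non-negative charge density and positive interior pressure. As $Z\to0$,*
$$\mathcal C_0(Z)=\tfrac49+cZ+O(Z^2),\qquad c\simeq0.643,$$
*where $c$ is given exactly in Appendix II.*

## V. Comparison with an arbitrary seed

### A. Rearranging density and charge

Given an admissible seed, define $k\ge0$ and $a\in(0,1]$ by

$$k=\int_0^1\varepsilon r^2dr,\qquad Z\Big(\frac1a-1\Big)=\int_0^1z\,dr,\tag{21}$$

with $a=1$ if $Z=0$. The two-zone solution $(k,a)$ then has the same matter energy and the same interior field energy as the seed.

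**Lemma 1.** *With this choice, $s_*\ge s>0$, $s(1)=s_1$, and $v(1)<\max\{V,1\}$.*

*Proof.* Introduce the function $\sigma$ that solves (4) with the density of the seed and the charge of the two-zone solution:

$$\sigma^2=1-\frac1r\int_0^r\varepsilon\,\tilde r^2d\tilde r-x .$$

By (H2), $\int_r^1z\,d\tilde r\le Z(1/r-1)$. With (21) this gives $\int_0^rz\,d\tilde r\ge rx$. By (H1), $\int_0^r\varepsilon\,\tilde r^2d\tilde r\ge kr^3$. Therefore

$$0<s\le\sigma\le s_*,\qquad s(1)=\sigma(1)=s_1 .$$

Put $\bar v=\max\{v_*,1\}$ and $\bar w=\bar v+2s_*$. Since $S<0$ wherever $v_*<1$, we have $s_*\dot{\bar v}\ge1-\bar v^2+S$ except at finitely many points. Equivalently, $\dot{\bar w}\ge\mathcal W(\bar w,s_*,z_*)$.

We first replace $s_*$ by $\sigma$. From $\bar w\ge1+2s_*$ and (18) we get $\bar w^2+1-2z_*\ge2s_*^2$. Hence

$$\mathcal W(\bar w,s_*,z_*)-\mathcal W(\bar w,\sigma,z_*)=(s_*-\sigma)\Big[\frac{\bar w^2+1-2z_*}{s_*\sigma}-2\Big]\ge0 .$$

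Thus $\dot{\bar w}\ge\mathcal W(\bar w,\sigma,z_*)$. Because $2\sigma\dot\sigma=1-\sigma^2-r^2\varepsilon-z_*$, this says that $\bar K=\bar w+4\sigma$ obeys $\dot{\bar K}\ge\mathcal K(\bar K,\sigma)$, where $\mathcal K$ contains the density of the seed.

Next we replace $\sigma$ by $s$. Since $\bar K\ge1+6\sigma$ and $\varepsilon\ge0$,

$$\mathcal K(\bar K,\sigma)-\mathcal K(\bar K,s)=(\sigma-s)\Big[\frac{\bar K^2-1+2r^2\varepsilon}{s\sigma}-36\Big]\ge0 .$$

Subtracting (11), we find that the continuous function $D=\bar K-K$ satisfies

$$\dot D\ge\Big[12-\frac{\bar K+K}{s}\Big]D .$$

At the centre, $\bar K\to7$ and $K\to5$. So $D$ is positive near $r=0$, and by Gronwall's inequality it stays positive. Finally, $D(1)=\bar v(1)-v(1)$. ∎

### B. Position of the charged sphere

**Lemma 2.** *Let $Z>0$, and vary $a$ at fixed $s_1$, so that $k=1-s_1^2-Z(1/a-1)$.*

*(a) If $a<1/2$ and $V>1$, then $dV/da>0$.*

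*(b) If $s_a\le1/3$, then $dV/da<0$.*

The proof is given in Appendix I.

### C. An algebraic estimate

**Lemma 3.** *If $Z>0$ and $1/2\le a\le1$, then $1\le V<\sqrt{1+3Z}$.*

*Proof.* The lower bound was shown after (17), and $V=1$ for $a=1$. Let $a<1$. On $[a,1]$ we have $\xi\le2$ and $\dot x=z_*(2-\xi)\ge0$, so both $S$ and $s_*$ decrease. Define

$$P(r)=\exp\Big(-2V\int_r^1\frac{d\tilde r}{\tilde r s_*}\Big).$$

By (16), $s_*\dot v_*\le1+V^2-2Vv_*+S$. The function $Y=2Vv_*-1-V^2$ therefore satisfies $(PY)'\le SP'$. Since $Y(a)\le0$ and $Y(1)=V^2-1$,

$$V^2-1\le\int_a^1S\,dP .$$

Define $\mu>2$ by $P(a)=a^\mu$. As $s_*$ decreases, $\ln P$ is convex in $\ln r$, so $P\le r^\mu$ with equality at both ends. As $S$ decreases, integration by parts gives $\int S\,dP\le\int S\,d(r^\mu)$.

Now use $2-\xi<1-\ln\xi$ for $\xi>1$, and put $r=e^{-t}$, $a=e^{-L}$, $\ell=\mu-2$. This yields

$$V^2-1<3Z(2+\ell)\,G(L),\qquad G(L)=\int_0^Le^{-\ell t}(1-L+t)\,dt .$$

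We have $G'=e^{-\ell L}-(1-e^{-\ell L})/\ell$ and $G'+\ell G=1-L$. Thus $G$ is largest at $L=\ell^{-1}\ln(1+\ell)$, where it equals $(1-L)/\ell$. The inequality $\ln(1+\ell)\ge2\ell/(2+\ell)$ then gives $G\le1/(2+\ell)$. ∎

## VI. Derivation of the maximum compactness

### A. Extremal pairs

Write $N_0=(1-Z-3\kappa k)/s_1^2$. By (17), the last condition in the definition of $\mathcal A$ is equivalent to $N_*>N_0$. By (3) and (5), it says that the limiting solution has $p(1)>0$. Since $k\le1-s_1^2$, the inequality $N_*\ge N_0$ implies

$$(2+Z_n)s_1^2+2Vs_1\ge Z_n-Z,\qquad\text{that is,}\qquad s_1\ge\varsigma(V).\tag{22}$$

By Lemma 3 (or $V=1$ if $Z=0$), $s_1$ is bounded away from zero on $\mathcal A$. So $N_0$ and $N_*$ are continuous on the compact closure $\bar{\mathcal A}$.

We claim that $\sup_{\mathcal A}N_*=\mathcal N$. For $r>a$, Eqs. (5) and (6) give

$$\dot\gamma=2\gamma-\gamma^2+\frac{kr^2\gamma+\frac12z_*(2-\xi)(1+\gamma)+z_*(3-\xi)}{s_*^2},\qquad\gamma(a)=1+\frac1{s_a}.$$

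For $a\ge1/2$ we have $\xi\le2$ and $\gamma>0$, so the right side and the initial value both increase with $k$. Hence $N_*$ increases with $k$ at fixed $a$.

Starting from any point of $\mathcal A$, increase $k$. By (22) we reach a first point with $N_*=N_0$ before $s_1$ vanishes, and this point lies in $\bar{\mathcal A}$. Therefore $N_0<N_*\le\mathcal N$ on $\mathcal A$, which proves the claim.

We call a maximizer of $N_0$ on $\bar{\mathcal A}$ an *extremal pair*. It satisfies $N_0=N_*=\mathcal N$, and therefore $k>0$.

### B. Proof of Theorem 1

*Part (i).* Take an admissible seed and the pair (21). We first find a pair $(k',a')$ with the same $s_1$ such that

$$a'\ge\tfrac12,\qquad k'\ge k,\qquad v(1)<V(k',a').$$

By Lemma 1, the following choices work.

* If $V\le1$, take $(k',a')=(1-s_1^2,1)$.
* If $V>1$ and $a\ge1/2$, keep $(k,a)$.
* If $V>1$ and $a<1/2$, raise $a$ to $1/2$ at fixed $s_1$. Along this path $k$ increases but stays below $1$, and $\partial_as_*^2=Z(1-r^3)/(a^2r)\ge0$ for $r>a$. So $s_*$ stays positive, and $V$ increases by Lemma 2(a).

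By (H1), $\varepsilon(1)\le3k\le3k'$. Then (3), (5) and (H3) give

$$s_1^2\,[1+2\gamma(1)]=1-Z+\Pi(1)\ge1-Z-3\kappa k'.$$

Consequently

$$N_0(k',a')\le1+2\gamma(1)=3+\frac{2v(1)}{s_1}<N_*(k',a').$$

Thus $(k',a')\in\mathcal A$ and $1+2\gamma(1)<\mathcal N$. Equation (9) gives the bound.

*Part (ii).* Fix an extremal pair $(k,a)$. Consider nearby solutions with $\varepsilon=3k'$, core constant $J_0\ge0$, and a charge that vanishes for $r<1/2$ and satisfies $q^2\le q(1)^2=Z$. By (10), $\gamma$ on $[1/4,1]$ depends continuously, in the uniform norm, on $k'$, on $J_0$ and on $q^2\in L^1$. Moreover $p(1)$ decreases strictly with $J_0$, because the core value of $\Pi$ does so by (14) and solutions of (10) do not cross.

At the extremal pair, $p(1)=0$ for $J_0=0$. Hence $p(1)<0$ for a small $J_0=\delta$. Choose $(k',a')\in\mathcal A$ with $a'<1$, so close to $(k,a)$ that

$$p(1)>0\ \text{ for }J_0=0,\qquad p(1)<0\ \text{ for }J_0=\delta .$$

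Both inequalities persist when the step in $q$ is replaced by a smooth monotone rise over a sufficiently thin layer starting at $a'$. Some $J_0\in(0,\delta)$ then gives $p(1)=0$. The resulting seed is smooth and admissible. As $\delta$, the distance to $(k,a)$ and the width of the layer tend to zero, $1+2\gamma(1)\to\mathcal N$.

It remains to deform and match this seed. By (7), $(\varepsilon+\Pi)e^{\nu/2}$ is non-decreasing, and it is positive in the core. Hence $\varepsilon+\Pi>0$, and $\rho>0$ by (3). The constraint $\Theta^0_0=\rho$ gives

$$h=-\frac1r\int_0^r\rho\,\tilde r^2d\tilde r<0 .$$

Since $b(1)[1+2\gamma(1)]=1-Z-3\kappa k'$, condition (8) holds if

$$\alpha\,h(1)=\frac{3\kappa k'}{1+2\gamma(1)} .$$

This fixes $\alpha\le0$, so $b+\alpha h\ge b>0$. The additive constant in $\nu$ is fixed by $e^{\nu(1)}=F$. By (9), $M/R\to\mathcal C_n(Z)$.

*Part (iii).* On the line $a=1$ we have $V=1$ and $k=1-s_1^2$, and such a pair lies in $\mathcal A$ exactly when $s_1>\varsigma(1)$. Hence $\mathcal N\ge3+2/\varsigma(1)$.

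At an extremal pair, (22) gives $\mathcal N\le3+2V/\varsigma(V)$. This expression increases strictly with $V$, so Lemma 3 gives the upper estimate. For $Z=0$ we have $V=1$ and $\varsigma(1)=1/(3+3n)$, whence $\mathcal N=9+6n$. ∎

### C. Proof of Theorem 2

A charged perfect fluid in GR is the case $n=\alpha=0$, and the stars constructed in part (ii) have $\alpha=0$ when $n=0$. So the supremum is $\mathcal C_0(Z)$ and it is not attained. Since $N_0=(1-Z)/s_1^2$, Eq. (19) takes the stated form.

Every extremal pair has $s_a>1/3$. Otherwise, by Lemma 2(b), a small decrease of $a$ at fixed $s_1$ would raise $N_*$ and leave $N_0$ unchanged. This would produce a point of $\mathcal A$ with $N_*>\mathcal N$, which is impossible.

On the other hand, $N_*=N_0$ gives $s_1=\varsigma(V)<1/3$. Hence $a<1$ and $V>1$, so $\mathcal C_0(Z)=\mathcal B_0(Z,V)$ lies strictly between the two earlier limits.

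We now check the pressure of the approximating stars. In the thin charged layer, (5) gives $r^2p\ge b(1+2\gamma)-1$. The right side converges uniformly to

$$3s_a^2+2s_a-1=(3s_a-1)(s_a+1)>0 .$$

In the core, $s_*J=1/k'-(1/k'-J_0)s_*$ increases outwards for small $J_0$. By (14), $p$ therefore decreases to its positive value at the layer. Outside the layer $\gamma>0$, so by (7) $p$ decreases strictly to $p(1)=0$. Thus $p>0$ for all $r<1$.

The expansion in $Z$ is derived in Appendix II. ∎

## VII. Physical analysis

### A. Charged fluids in GR

Theorem 2 supplies a proof of (1) from Buchdahl's hypotheses, of the kind sought in [6]. It also shows that (1) is not the limit of this class.

There is no conflict with the saturation found in [6]. Guilfoyle's stars have constant $\rho+q^2/r^4$, and at infinite central pressure their charge behaves as $q\propto r$ near the centre. Their matter density then tends to $-\infty$ as $r\to0$, so (H1) fails. Under Buchdahl's hypotheses, the charged counterpart of the limiting Schwarzschild star is the two-zone solution of Sec. IV B.

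### B. Surface redshift and the mass gap

By (8), the surface redshift $\mathcal Z_s=F^{-1/2}-1$ obeys the sharp bound

$$\mathcal Z_s<\sqrt{\frac{\mathcal N}{1-Z}}-1 ,$$

which equals $\sqrt{9+6n}-1$ for neutral stars.

In GR, no minimal deformation of a neutral admissible seed can pass $M/R=4/9$, however large its anisotropy. Packing mass beyond this value requires an inadmissible seed or a different junction.

The coupling $n$ does raise the limit. For the values $n=0.6$ and $0.8$ used in [14], the neutral limit is $29/63$ and $32/69$. A neutral mass-gap object of $2.6\,M_\odot$ in this class must have $R>8.6$ km at $n=0$ and $R>8.3$ km at $n=0.6$.

### C. The Class I models

The seed of [14] has $b=(1+y)^{-1}$ and $e^{\nu/2}\propto1+\beta y$, with $y=Ar^2$. From (4)–(6),

$$\gamma=\frac{2\beta y}{1+\beta y},\qquad z=\frac{y(y-\gamma)}{2(1+y)^2},\qquad\varepsilon=\frac{A(6+y+\gamma)}{2(1+y)^2}.$$

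For $A>0$ and $\beta\ge0$, a real charge requires $\beta\le1/2$. Then $0\le d\gamma/dy\le1$, so $q^2$ increases and $\varepsilon$ decreases. The seed is therefore admissible whenever $p(R)\ge0$.

The surface condition in [14] is $p-\alpha\Theta^1_1=0$. It replaces (8) by

$$F\,[1+2\gamma(R)]=1-Z+\tfrac n2R^2(3p-\rho)\big|_{R},$$

so for $n>0$ it generally leaves a layer of tangential stress on the surface. Our estimates cover this convention too.

Set $R=1$ and $W=\sqrt{1+3Z}$. Section VI gives $s_1>\varsigma(W)$ and $1+2\gamma(1)<3+2W/s_1$. At the surface we also have $\frac n2(3p-\rho)+\kappa\varepsilon=\frac n2(3-\kappa)p\ge0$ and $\varepsilon\le3(1-s_1^2)$. Hence

$$F>\frac{Z_n-Z+3\kappa s_1^2}{3+2W/s_1}>\varsigma(W)^2,\qquad\text{so}\qquad\frac MR<\frac{1+Z-\varsigma(W)^2}{2}.$$

As an example, the seed of Model I in [14] with $n=0.6$ and $AR^2=1$ has $\gamma(R)=9/34$ and, in our normalization, $Z=25/272$. By (9), every deformation of it that is smoothly matched at $R$ has $M/R\simeq0.249$. At the same $n$ and $Z$, Theorem 1(iii) places the universal limit between $0.514$ and $0.520$.

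### D. Scope of the limit

For $n>0$, the restriction $Z<Z_n$ cannot be removed under (H1)–(H3). If $Z_n\le Z<1$, the pairs $(1-s_1^2,1)$ satisfy $N_*>N_0$ for arbitrarily small $s_1$. Smoothing nearby pairs gives admissible seeds with arbitrarily large $\gamma(R)$, and only the horizon bound $F>0$ remains.

As in Buchdahl's theorem, the stars that approach the limit have unbounded central pressure. We do not claim that they are causal or dynamically stable. When $n$ and $Z$ are both positive, sharpness is proved under (H3), which restricts the pressure only at the surface. Requiring $p\ge0$ everywhere leaves the bound valid, but we have not shown that it remains optimal in that case.

## VIII. Concluding remarks

We have extended the mass analysis of two charged decoupled models in linear $f(Q,T)$ gravity to all minimal deformations of all admissible seeds. The main findings are as follows.

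* The mass of a smoothly matched star is fixed by the seed and the radius through (9). A single limit therefore applies to every decoupling source.
* For $\mathbb Q^2/R^2<2/(2+3n)$ the sharp limit is (19). It is bracketed by the algebraic expressions (20), and equals $(4+3n)/(9+6n)$ for neutral stars.
* In GR, charged perfect fluids with non-increasing density and charge of one sign obey a sharp bound that is strictly stronger than the Buchdahl–Andréasson inequality. The limiting star is uniform and carries its charge on one interior sphere.

A natural next step is to determine how far causality and radial stability lower these limits.

## Appendix I: Proof of Lemma 2

We drop the asterisks. At fixed $s_1$ and for $r>a$,

$$\partial_as^2=\frac{Z(1-r^3)}{a^2r},\qquad\partial_aS=\frac{3Z}{a^2r}.$$

By (16), $\eta=\partial_av$ solves $s\dot\eta=-2v\eta+\partial_aS-\dot v\,\partial_as$. Differentiating $v(a)=1$ gives $\eta(a)=-3Z/(a^3s_a)$. With

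$$E(r)=\exp\int_a^r\frac{2v\,d\tilde r}{\tilde rs},\qquad g=\frac{E}{r^2s},$$

integration yields

$$\frac{a^2E(1)}{Z}\frac{dV}{da}=\int_a^1g\Big[3-\frac{(1-r^3)\dot v}{2s}\Big]dr-3a\,g(a).\tag{A1}$$

We shall also use $-s\dot s=kr^2+\frac12z(2-\xi)$.

**Part (a).** Since $V>1$, we have $v>1$ on $(a,1]$. On $[2a,1]$, $S\le0$ and so $\dot v<0$. This interval contributes a positive amount to (A1). After an integration by parts, the remaining terms equal

$$\int_a^{2a}\Big[\frac{3(2-\xi)}{\xi}\,\dot g-\frac{(1-r^3)\,g\,\dot v}{2s}\Big]dr,\tag{A2}$$

where

$$\frac{\dot g}{g}=\frac{2s(v-s)+kr^2+\frac12z(2-\xi)}{s^2}>0 .$$

The integrand of (A2) is non-negative where $\dot v\le0$. Where $\dot v>0$, we have $s\dot v\le3z(2-\xi)$, so the integrand is at least

$$\frac{3(2-\xi)g}{\xi s^2}\,\big[2s(v-s)+kr^2-x\big].\tag{A3}$$

It suffices to show that the bracket in (A3) is non-negative at such points.

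At any zero of $1-v^2+S$ in $(a,2a]$, its derivative is $S'<0$. The points with $\dot v>0$ therefore form an interval starting at $a$. On this interval $\psi=(v^2-1)/z$ satisfies $\psi<3(2-\xi)$ and

$$\dot\psi=6(2-\xi)+2\Big(\frac vs-1\Big)\big[3(2-\xi)-\psi\big]\ge6(2-\xi).$$

Hence $\psi\ge12\ln\xi-6(\xi-1)$. This concave function exceeds $3/2$ at $\xi=3/2$. It follows that the interval lies in $\xi<3/2$, and that $\psi\ge3(\xi-1)$ on it.

Thus $v^2\ge1+3x\ge(1+x)^2$, since $0\le x<1$. By (18) we also have $2x\le z\le(1+s)^2\le1+3s$. Using $kr^2=1-s^2-x$, we conclude that

$$2s(v-s)+kr^2-x\ge(1-s)(1+3s-2x)\ge0 .$$

**Part (b).** Here $ka^2\ge8/9$ and $k<1$, so $k\ge8/9$ and $a^2>8/9$. Since $S$ decreases on $[a,1]$, Eq. (16) gives $v^2\le1+S(a)<35/8$, so $v<2.1$. It also gives

$$-s\dot v\le S(a)-S(1)=3Z(a^{-2}+a^{-1}-2)<1 .$$

As $x$ increases on $[a,1]$, we have $s^2\ge k(1-r^2)$. Hence $(1-r^3)/(2s^2)\le3/(4k)<1$, and the bracket in (A1) is less than $4$.

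From $-s\dot s\ge8/9$ we obtain

$$\int_a^1\frac{dr}{rs}\le\frac98s_a\le\frac38,\qquad E\le e^{1.575}<5 .$$

The integral in (A1) is therefore at most $4\cdot5\cdot3/(8a)=7.5/a$, whereas $3a\,g(a)=3/(as_a)\ge9/a$. So $dV/da<0$, the derivative being one-sided if $a=1$. ∎

## Appendix II: Small charge in GR

For $n=0$, the condition $N_*=N_0$ reads $3s_1^2+2s_1V=1-Z$. By Sec. VI A, applied to $(0,a)\in\mathcal A$, it holds at some point of $\bar{\mathcal A}$ for every $a\in[1/2,1]$. At all such points $k=8/9+O(Z)$. Smooth dependence on parameters in (16) gives $V=1+Z\phi(a)+O(Z^2)$ uniformly in $a$. Therefore

$$s_1=\frac13-\Big(\frac14+\frac\phi6\Big)Z+O(Z^2),\qquad\frac{1+Z-s_1^2}{2}=\frac49+\Big(\frac7{12}+\frac{\phi}{18}\Big)Z+O(Z^2).$$

To find $\phi$, put $\sqrt{8/9}\,r=2t/(1+t^2)$. At zeroth order $dr/(rs_*)=dt/t$, and the surface is at $t=1/\sqrt2$. Let $t=\tau$ correspond to $r=a$. Linearizing (16) gives

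$$\phi=\frac2Z\int_\tau^{1/\sqrt2}S\,t\,dt=\frac{16}3I(\tau),$$

$$I(\tau)=\frac12\Big[\ln\frac1{\sqrt2\,\tau}+\frac9{16}-\tau^2-\frac{\tau^4}4\Big]-\frac{1+\tau^2}{4\tau}\Big[\frac7{6\sqrt2}-\tau-\frac{\tau^3}3\Big].$$

The derivative $I'$ has the sign of

$$\frac7{6\sqrt2}-\tau-\frac{\tau^3}3-\frac{\tau(1+\tau^2)^2}{1-\tau^2}.$$

This expression decreases strictly and vanishes at $\tau_0\simeq0.338$, which corresponds to $a\simeq0.64$. There $I(\tau_0)\simeq0.201$, and so

$$c=\frac7{12}+\frac8{27}I(\tau_0)\simeq0.643 .$$

The corresponding coefficients are $7/12$ for the Giuliani–Rothman limit and $2/3$ for (1).
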